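# Monomial relations in x and x\*: the Lance–Tapper conjecture, sums of squares, and residual finite-dimensionality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lance and Tapper conjectured that a \*-algebra defined by setting finitely many unshrinkable words equal to zero embeds in a C\*-algebra and is separated by its finite-dimensional representations. We prove this conjecture and two stronger theorems. First, every element of such an algebra that is positive in all matrix representations is a sum of Hermitian squares of optimal degree. Second, the universal C\*-algebra of contractions subject to any finite set of monomial relations is residually finite-dimensional and has the lifting property. We extend the embedding theorem to a large class of non-monomial relations, and show that it can fail for infinitely many monomial relations.

## 1. Introduction

An *alphabet* is a finite set $C$ with an involution $c\mapsto c^*$. The main example is $\{x_1,\dots,x_g,x_1^*,\dots,x_g^*\}$, but self-adjoint letters $c=c^*$ are allowed. Write $\mathbb C\langle C\rangle$ for the free unital \*-algebra. A *$C$-tuple* in a \*-algebra is a family $X=(X_c)$ with $X_{c^*}=X_c^*$. A tuple of operators is *contractive* if all $\|X_c\|\le1$.

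For a set $S$ of nonempty words, let $I_S$ be the ideal generated by $S\cup S^*$, and put $A_S=\mathbb C\langle C\rangle/I_S$. A basis of $A_S$ is given by the *$S$-free* words, those with no factor (consecutive subword) in $S\cup S^*$. A *solution* of $S$ is a tuple $X$ with $w(X)=0$ for all $w\in S$.

A nonempty word is *unshrinkable* if it cannot be written as $dd^*u$ or $udd^*$ with $d$ nonempty. For operators, $dd^*u=0$ is equivalent to $d^*u=0$, and $udd^*=0$ is equivalent to $ud=0$. Making these replacements as long as possible turns a word $w$ into an unshrinkable factor $w^\circ$; we fix one such choice. The sets $S$ and $S^\circ=\{w^\circ:w\in S\}$ have the same operator solutions.

Lance and Tapper [10, 18] conjectured that shrinking is the only obstruction to representability. We use the formulation in [16, §2].

**Conjecture.** Let $S$ be finite, and suppose no word of $S\cup S^*$ is a proper factor of another. Then $A_S$ embeds in a C\*-algebra if and only if every word in $S$ is unshrinkable. In that case the finite-dimensional \*-representations separate $A_S$.

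The difficulty is visible for $x^2x^*x^2=0$. One needs a solution with $x^3\ne0$. No matrix with nonnegative entries will do, since a path contributing to $x^3$ contributes to $x^2x^*x^2$ when its middle step is retraced. Cancellation is unavoidable.

### Previous results

Tapper [18] settled specific words, including $x^n$. Popovych [14, 15] proved that unshrinkable relations always admit a faithful representation by possibly *unbounded* operators, and recorded the bounded case as open. Cimprič, Helton, McCullough and Nelson [5] obtained faithful bounded representations for homogeneous relations involving no adjoints.

Helton [7] and McCullough [13] proved that matrix-positive free polynomials are sums of squares. Analogues are known for spherical isometries and certain rationally resolvable ideals [8, 9], and for path \*-algebras without further relations [16].

Projectivity of the universal C\*-algebra is known for particular monomial relations, including $x^n=0$ (Shulman [17]) and systems involving $xyx^*=0$ or $x_jx_k=0$ (Loring and Shulman [12]). This is stronger than the conclusion of Theorem C below in those cases. I know of no earlier result on bounded representations that covers all words.

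### New results

**Theorem A.** *Let $S$ be a finite set of nonempty words. A polynomial vanishes at every contractive matrix solution of $S$ if and only if it belongs to $I_{S^\circ}$. Consequently both parts of the Lance–Tapper conjecture are true.*

**Theorem B.** *Let $S$ be a finite set of unshrinkable words, and let $f=f^*\in M_k(A_S)$ have degree at most $2n$. Then $f(X)\ge0$ for every matrix solution $X$ of $S$ if and only if*
$$f=\sum_j h_j^*h_j$$
*for finitely many rows $h_j\in A_S^{1\times k}$ of degree at most $n$.*

Thus positivity on solutions of all matrix sizes is equivalent to the feasibility of one semidefinite program.

A C\*-algebra is *residually finite-dimensional* (RFD) if its finite-dimensional representations separate points. A unital C\*-algebra has the *lifting property* if every unital completely positive (ucp) map from it into a quotient $B/J$ of a unital C\*-algebra has a ucp lift to $B$.

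**Theorem C.** *For every finite set $S$ of nonempty words, the universal unital C\*-algebra*
$$\mathfrak A_S=C^*\big\langle\, (x_c)_{c\in C}\ :\ \|x_c\|\le1,\ \ w(x)=0\ (w\in S)\,\big\rangle$$
*is RFD and has the lifting property.*

To go beyond monomials, fix a second alphabet $\Gamma$ of *colours* and a map $\kappa:C\to\Gamma$ commuting with the involutions. A polynomial has *pattern* $s$ if it is a linear combination of words $u$ with $\kappa(u)=s$.

**Theorem D.** *Let $\mathcal R$ be a set of polynomials, each having an unshrinkable pattern. Suppose only finitely many of these patterns contain a factor $\gamma\gamma^*$ with $\gamma\in\Gamma$. Then $\mathbb C\langle C\rangle/(\mathcal R\cup\mathcal R^*)$ is separated by its contractive matrix representations. In particular it embeds in a C\*-algebra.*

This contains the theorem of [5] mentioned above, in which all patterns are powers of one colour. It also covers, for example, every system of relations $\sum\alpha_{ijklm}x_ix_jx_k^*x_lx_m=0$, with no Gröbner basis hypothesis.

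The last theorem shows that finiteness cannot be dropped from Theorem A.

**Theorem E.** *For $\Lambda\subseteq\{1,2,\dots\}$, let $A^\Lambda$ be the \*-algebra with generators $a,b,c$ and the unshrinkable relations $a(bb^*)^kbc=0$, $k\in\Lambda$. Then $A^\Lambda$ embeds in a C\*-algebra if and only if $\sum_{k\in\Lambda}1/k<\infty$. It is separated by finite-dimensional \*-representations if and only if $\Lambda$ is finite.*

The proofs rest on two constructions. In §2 we split each letter into pieces, at an arbitrarily small cost in moments, so that only relations without repeated variables remain. In §3 we show that errors in such relations can be cancelled exactly by enlarging the space.

## 2. Splitting letters

A *variable* is an orbit $\{c,c^*\}$. Let $\nu(w)$ be the number of distinct variables in a word $w$. Call $w$ *multilinear* if $\nu(w)=|w|$. Matrix units are written $e_{ij}$, and inner products are linear in the first argument.

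For a word $u=u_1\cdots u_n$, define a tuple $Q^u$ on $\mathbb C^{\{0,\dots,n\}}$ by
$$Q^u_c=\sum_{j:\,u_j=c}e_{j-1,j}+\sum_{j:\,u_j=c^*}e_{j,j-1}.$$
There is only one way to go from $0$ to $n$ in at most $n$ steps. Hence
$$w(Q^u)_{0,n}=\delta_{w,u}\qquad(|w|\le n).\tag{1}$$

**Lemma 2.1.** *Let $w$ be unshrinkable and not multilinear. Then $w$ has an unshrinkable, non-multilinear factor $pmq$, where $p,q$ are letters whose variables do not occur in $m$.*

*Proof.* Let $y=pmq$ be a shortest factor that is unshrinkable and not multilinear. Suppose the variable of $p$ occurs in $m$, and let $t=pm'p'$ be the shortest prefix of $y$ in which it occurs twice.

By minimality of $y$, the word $t$ is shrinkable. It has no prefix $dd^*$, because $y$ has none. So it has a proper suffix $dd^*$. This suffix ends in $p'$ and therefore begins with $(p')^*$. Thus the variable of $p$ occurs in $m'$, a contradiction. The argument for $q$ is symmetric. ∎

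**Lemma 2.2.** *If $m$ is a word with $m\ne m^*$, there are a contractive matrix tuple $Z$ and a vector $\alpha$ with $\langle m(Z)\alpha,\alpha\rangle=-1$.*

*Proof.* Let $Q$ be a contractive positive multiple of $Q^m$. By (1), $m(Q)$ is not self-adjoint, so $\mu=\langle m(Q)\zeta,\zeta\rangle$ is non-real for some $\zeta$. The tuple $(Q_c^{\otimes j})_c$ and the vector $\zeta^{\otimes j}$ give the value $\mu^j$.

The arguments of these powers advance in steps of absolute size strictly between $0$ and $\pi$. Hence $-1=s\mu^j+t\mu^{j+1}$ for some $j\ge1$ and $s,t\ge0$. Take the direct sum of the two tensor powers, with $\alpha=\sqrt s\,\zeta^{\otimes j}\oplus\sqrt t\,\zeta^{\otimes(j+1)}$. ∎

**Definition.** A *splitting* of $C$ consists of an alphabet $D$, a map $\theta:D\to C$ commuting with the involutions, a $D$-tuple $T$ on a finite-dimensional Hilbert space $V$, and a unit vector $v\in V$. We require that, for each $c\in C$ and all elements $b_d$ of any C\*-algebra,
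$$\Big\|\sum_{\theta(d)=c}b_d\otimes T_d\Big\|\le\max_d\|b_d\|.\tag{2}$$

Put $\overline T_c=\sum_{\theta(d)=c}T_d$. By (2), both $T$ and $\overline T$ are contractive. The *defect* of the splitting is $\max_c\|\overline T_cv-v\|$. If the defect is at most $\varepsilon$, then
$$|\langle u(\overline T)v,v\rangle-1|\le|u|\,\varepsilon\quad\text{for every word }u.\tag{3}$$

A *lift* of a word $w$ is a word $\tilde w$ over $D$ with $\theta(\tilde w)=w$. It *survives* if $\tilde w(T)\ne0$. Lifts of unshrinkable words are unshrinkable, and $\nu(\tilde w)\ge\nu(w)$.

We need two operations on splittings.

*Product.* Given two splittings of $C$, take
$$D=\{(d_1,d_2):\theta_1(d_1)=\theta_2(d_2)\},\qquad T_{(d_1,d_2)}=T^1_{d_1}\otimes T^2_{d_2},\qquad v=v_1\otimes v_2.$$
Here $\overline T_c=\overline{T^1}_c\otimes\overline{T^2}_c$, so the defect is at most the sum of the two defects.

*Composition.* Let $(D,\theta,T,v)$ split $C$ with defect $\varepsilon$, and let $(D',\theta',T',v')$ split $D$ with defect $\varepsilon'$. The map $\theta\theta'$, the tuple $T''_{d'}=T'_{d'}\otimes T_{\theta'(d')}$ and the vector $v'\otimes v$ split $C$. Since $\overline{T''}_c=\sum_{\theta(d)=c}\overline{T'}_d\otimes T_d$, the defect is at most $\varepsilon+|D|\varepsilon'$.

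In both cases (2) follows by applying it twice. A word survives only if the corresponding words in both tensor factors survive.

**Lemma 2.3.** *Suppose $C$ has no self-adjoint letters, and $w$ is unshrinkable and not multilinear. There are splittings of arbitrarily small defect in which every surviving lift $\tilde w$ of $w$ has $\nu(\tilde w)>\nu(w)$.*

*Proof.* A lift with $\nu(\tilde w)=\nu(w)$ is *uniform*: all occurrences of a letter $c$ are lifted to the same letter $d$, and all occurrences of $c^*$ to $d^*$. It therefore suffices to kill the uniform lifts of the factor $y=pmq$ from Lemma 2.1. In what follows, values on adjoint letters are determined by taking adjoints.

**Case 1: $m$ is multilinear.** Then $q\in\{p,p^*\}$. Replace $p$ by two letters $p_1,p_2$ and leave the other variables unsplit. Put $V=\mathbb C^2$, $v=(1,1)/\sqrt2$ and $F=e_{12}+e_{21}$.

- If $q=p$, set $T_{p_1}=e_{12}$ and $T_{p_2}=e_{21}$, and send all other variables to $1$. Uniform lifts of $y$ evaluate to $T_{p_i}^2=0$.
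- If $q=p^*$, then $m$ is nonempty because $y$ is unshrinkable. Set $T_{p_i}=e_{ii}$, send one variable of $m$ to $F$, and send all others to $1$. Uniform lifts evaluate to $e_{ii}Fe_{ii}=0$.

In both cases (2) holds and the defect is zero.

**Case 2: a variable $\{c,c^*\}$ occurs $k\ge2$ times in $m$.** We first choose a contractive tuple $Z$ on a finite-dimensional space $H$, and vectors $\alpha,\beta$, such that
$$\langle m(Z)\alpha,\beta\rangle=-1,\qquad\text{with }\alpha=\beta\text{ if }q=p^*.$$
If $q\ne p^*$, take $H=\mathbb C$, all entries of $Z$ equal to $1$, $\alpha=1$ and $\beta=-1$. If $q=p^*$, use Lemma 2.2. It applies because $m=m^*$ would give $y=y^*$, and a self-adjoint word without self-adjoint letters has the form $dd^*$.

Replace $c$ by $N$ letters $c_1,\dots,c_N$ and leave the other variables unsplit. On $V=\mathbb C\oplus H^N$ put $v=(1,0,\dots,0)$ and
$$T_{c_i}=\tfrac1N\oplus(0\oplus\dots\oplus Z_c\oplus\dots\oplus0),$$
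with $Z_c$ on the $i$th copy of $H$. For a letter $e$ outside the variables of $c,p,q$, put $T_e=1\oplus Z_e\oplus\dots\oplus Z_e$.

Let $\xi,\eta$ be the unit vectors obtained by normalizing
$$(1,N^{-k/2}\alpha,\dots,N^{-k/2}\alpha)\quad\text{and}\quad(1,N^{-k/2}\beta,\dots,N^{-k/2}\beta).$$
Let $T_p$ and $T_q$ both be the rank-one operator $\zeta\mapsto\langle\zeta,\eta\rangle\xi$. This is consistent when $q=p^*$, because then $\xi=\eta$.

A uniform lift of $y$ has the form $pm_iq$, where $m_i$ uses $c_i$ throughout. The operator $m_i(T)$ equals $N^{-k}$ on $\mathbb C$, equals $m(Z)$ on the $i$th copy of $H$, and vanishes on the other copies. So $\langle m_i(T)\xi,\eta\rangle$ is a multiple of
$$N^{-k}+N^{-k}\langle m(Z)\alpha,\beta\rangle=0.$$
Hence $T_p\,m_i(T)\,T_q=0$.

Condition (2) is clear for the unsplit letters. For $c$ it follows from
$$\sum_ib_i\otimes T_{c_i}=\Big(\frac1N\sum_ib_i\Big)\oplus\bigoplus_i(b_i\otimes Z_c).$$
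Outside the variables of $p$ and $q$, every entry of $\overline T$ fixes $v$. Finally, $N\cdot N^{-k}\to0$ because $k\ge2$. Thus $\|\xi-v\|$ and $\|\eta-v\|$ tend to zero, and so does the defect. ∎

**Theorem 2.4 (splitting).** *Let $S$ be a finite set of unshrinkable words and let $\varepsilon>0$. There is a splitting of defect at most $\varepsilon$ such that $D$ has no self-adjoint letters and every surviving lift of a word in $S$ is multilinear.*

*Proof.* First replace each self-adjoint letter by a pair $d\ne d^*$. Take $V=\mathbb C$, $T_d=T_{d^*}=\frac12$, and the value $1$ on the other letters. This splitting has defect zero. By composition we may therefore assume that $C$ has no self-adjoint letters. The same then holds for every alphabet splitting it.

Induct on $r=\max_{w\in S}(|w|-\nu(w))$. If $r=0$ or $S$ is empty, use the trivial splitting. Otherwise take the product of the splittings from Lemma 2.3 for the non-multilinear words of $S$, with total defect at most $\varepsilon/2$. Let $D$ be its alphabet.

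The surviving lifts of words in $S$ form a finite set of unshrinkable words with $|\tilde w|-\nu(\tilde w)<r$. Apply the induction hypothesis to this set, with defect at most $\varepsilon/(2|D|)$, and compose. ∎

Splittings are used as follows. Let $\tilde S$ be the set of surviving lifts of words in $S$. For a $D$-tuple $Y$ in a C\*-algebra, define the $C$-tuple
$$\widehat Y_c=\sum_{\theta(d)=c}Y_d\otimes T_d.$$
Then $\|\widehat Y_c\|\le\max_d\|Y_d\|$, and
$$u(\widehat Y)=\sum_{\theta(\tilde u)=u}\tilde u(Y)\otimes\tilde u(T).\tag{4}$$
In particular, **if $Y$ solves $\tilde S$, then $\widehat Y$ solves $S$.**

## 3. Repairing multilinear relations

In this section $D$ has no self-adjoint letters and $B\subseteq B(H)$ is a unital C\*-algebra.

**Lemma 3.1.** *Let $z=z_1\cdots z_\ell$ be a nonempty multilinear word, let $Y$ be a $D$-tuple in $B$, and put $E=z(Y)$. There is a $D$-tuple $R$ in $M_\ell(B)$ such that, with $Y'=(Y\oplus0)+R$:*

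1. *$z(Y')=0$;*
2. *$w(Y')=0$ for every nonempty multilinear word $w$ with $w(Y)=0$;*
3. *$\|R_d\|\le\|E\|^{1/\ell}$, the entries of $R_d$ lie in the closed ideal generated by $E$, and $R_d(\eta\oplus0)=0$ whenever $E\eta=E^*\eta=0$.*

*Proof.* If $E=0$, take $R=0$. Otherwise write the polar decomposition $E=U|E|$ and put
$$g_1=-U|E|^{1/\ell},\qquad g_2=\dots=g_\ell=|E|^{1/\ell}.$$
Then $g_1\cdots g_\ell=-E$. All the $g_j$ lie in the closed ideal generated by $E$. For $g_1$, this follows from the norm limit $U|E|^{1/\ell}=\lim_{t\downarrow0}E(|E|+t)^{1/\ell-1}$.

Index matrices by $\mathbb Z/\ell$, with $Y$ in position $(0,0)$. Set $R_{z_j}=g_j\otimes e_{j-1,j}$ and $R_{z_j^*}=R_{z_j}^*$, and set $R_d=0$ for all other letters. This is well defined because $z$ is multilinear, and assertion 3 is immediate.

Consider the following graph on $\mathbb Z/\ell$. At $0$ there is a loop with label $d$ and weight $Y_d$ for each $d\in D$. For each $j$ there is a cycle edge $j-1\to j$ with label $z_j$ and weight $g_j$, and its reverse with label $z_j^*$ and weight $g_j^*$. The entries of $w(Y')$ are sums of weights of paths labelled $w$, with weights multiplied from left to right.

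A path with multilinear label never follows a cycle edge by its reverse. So between consecutive visits to $0$ it either takes one of the $Y$-loops or goes once around the whole cycle. A full circuit has label $z$ and weight $-z(Y)$, or label $z^*$ and weight $-z^*(Y)$.

*Proof of 1.* The letter $z_1$ labels only edges starting at $0$, and $z_\ell$ labels only edges ending at $0$. Hence there are exactly two paths labelled $z$: one made of $Y$-loops, and the forward circuit. Their weights are $E$ and $-E$.

*Proof of 2.* We show that every path labelled $w$ has weight zero. If the path avoided $0$, then $w$ would be a factor of $z$ or $z^*$, and $w(Y)=0$ would force $E=0$. So the path visits $0$.

Write $w=t\,w_0\,t'$, cutting at the first and last visits to $0$. The weight of the path is $\pm G\,w_0(Y)\,G'$, where $G$ and $G'$ are the weights of the initial and final parts. We claim that
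$$\ker t(Y)\subseteq\ker G.$$
This is trivial if $t$ is empty. If the initial part runs forwards, then $t$ is a suffix of $z$ and $G$ is a positive power of $|E|$, so $\ker t(Y)\subseteq\ker E=\ker G$. If it runs backwards, then $t$ is a suffix of $z^*$ and $G=-|E|^{j/\ell}U^*$ for some $j\geq1$, so $\ker t(Y)\subseteq\ker E^*=\ker G$. This proves the claim.

Applied to the reversed path, the claim gives $\operatorname{ran}G'\subseteq\overline{\operatorname{ran}t'(Y)}$. Since $t(Y)w_0(Y)t'(Y)=0$, it follows that $Gw_0(Y)G'=0$. ∎

**Proposition 3.2 (repair).** *Let $\tilde S$ consist of $r$ nonempty multilinear words of length at most $L$. There is an integer $N$ such that, to every $D$-tuple $Y$ in $B$, one can assign a solution $Y^\sharp$ of $\tilde S$ in $M_N(B)$ with the following properties.*

**(a)** *For every $\varepsilon>0$ there is $\delta>0$, depending only on $\tilde S$ and $\varepsilon$, such that if $Y$ is contractive and $\|z(Y)\|\le\delta$ for all $z\in\tilde S$, then $\|Y^\sharp_d-Y_d\oplus0\|\le\varepsilon$ for all $d$.*

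**(b)** *If all $z(Y)$, $z\in\tilde S$, lie in a closed ideal $J$, then $Y^\sharp_d-Y_d\oplus0\in M_N(J)$.*

**(c)** *If $\xi\in H$ satisfies $z(Y)u(Y)\xi=0$ for all $z\in\tilde S\cup\tilde S^*$ and $|u|\le n+rL$, then*
$$u(Y^\sharp)(\xi\oplus0)=u(Y)\xi\oplus0\qquad(|u|\le n).$$

*Proof.* Apply Lemma 3.1 to the words of $\tilde S$ in turn. By assertion 2, each step preserves the relations already obtained. Thus we get a solution, and $N$ is the product of the word lengths.

Properties (a) and (b) follow from assertion 3 by induction over the $r$ steps. For (a), use that evaluation of a word is uniformly continuous on bounded sets.

For (c), suppose its hypothesis holds before some step for all $|u|\le K$. By assertion 3 and induction on $|u|$, we have $u(Y')(\xi\oplus0)=u(Y)\xi\oplus0$ for $|u|\le K$. The hypothesis then holds after that step for all $|u|\le K-L$. Start with $K=n+rL$. ∎

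## 4. Proofs of Theorems A and B

A tuple on an inner product space $\mathcal D$ consists of linear maps $X_c:\mathcal D\to\mathcal D$, not necessarily bounded, with $\langle X_c\xi,\eta\rangle=\langle\xi,X_{c^*}\eta\rangle$.

**Theorem 4.1 (matrix approximation).** *Let $S$ be a finite set of unshrinkable words and let $X$ be a solution on an inner product space $\mathcal D$. Fix $\xi_1,\dots,\xi_k\in\mathcal D$ and $n\ge0$. The numbers*
$$\langle u(X)\xi_j,\xi_i\rangle\qquad(|u|\le n,\ 1\le i,j\le k)$$
*can be simultaneously approximated, to any accuracy, by the corresponding numbers for a matrix solution $X'$ of $S$ and vectors $\xi'_1,\dots,\xi'_k$.*

*Proof.* Take a splitting from Theorem 2.4 with defect at most $\varepsilon$. Let $\tilde S$ be the set of surviving lifts, with $r$ and $L$ as in Proposition 3.2. Let $P$ be the orthogonal projection of $\mathcal D$ onto the finite-dimensional space
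$$H=\operatorname{span}\{u(X)\xi_i:\ |u|\le n+(r+1)L,\ 1\le i\le k\}.$$
Define the $D$-tuple $Y_d=PX_{\theta(d)}|_H$. If $\tilde u$ lifts $u$ and $|u|\le n+(r+1)L$, then $\tilde u(Y)\xi_i=u(X)\xi_i$. Hence each $\xi_i$ satisfies the hypothesis of Proposition 3.2(c).

Put $X'=\widehat{Y^\sharp}$ and $\xi_i'=(\xi_i\oplus0)\otimes v$. Then $X'$ is a matrix solution of $S$. For $|u|\le n$, formula (4) gives
$$\langle u(X')\xi_j',\xi_i'\rangle=\langle u(X)\xi_j,\xi_i\rangle\,\langle u(\overline T)v,v\rangle.$$
By (3), the last factor is within $n\varepsilon$ of $1$. ∎

Let $S$ consist of unshrinkable words. Write $A=A_S$, and let $A_n$ be the span of the $S$-free words of length at most $n$. Call a Hermitian linear functional $\lambda$ on $M_k(A_{2n})$ *definite* if $\lambda(h^*h)>0$ for every nonzero row $h\in A_n^{1\times k}$. Definite functionals on $M_k(A)$ are defined in the same way. The next lemma is a matrix version of Popovych's argument [14, 15].

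**Lemma 4.2.** *Every definite functional on $M_k(A_{2n})$ extends to a definite functional on $M_k(A)$. In particular, $M_k(A)$ has a definite functional.*

*Proof.* If $u$ is $S$-free, then so is $u^*u$. Indeed, a factor crossing the middle of $u^*u$ has the form $s^*t$, where $s,t$ are nonempty prefixes of $u$. It begins with $s^*s$ or ends with $t^*t$, so it is shrinkable and does not belong to $S\cup S^*$.

Extend $\lambda$ to $M_k(A_{2n+2})$ using a real parameter $\rho$. Put $\lambda(e_{ij}\otimes u^*u)=\rho\,\delta_{ij}$ for $S$-free $u$ of length $n+1$, and put $\lambda=0$ on all other new basis elements. In the monomial basis of $A_{n+1}^{1\times k}$, the form $\lambda(h^*g)$ has matrix
$$\begin{pmatrix}G&K\\K^*&\rho I\end{pmatrix},$$
where $G$ is positive definite and $G,K$ do not depend on $\rho$. This matrix is positive definite for large $\rho$. Now iterate. For the last assertion, start from the trace on $M_k(A_0)=M_k(\mathbb C)$. ∎

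Given a definite functional $\lambda$ on $M_k(A)$, give $A^{1\times k}$ the inner product $\langle g,h\rangle=\lambda(h^*g)$. Left multiplication by the letters is a solution $X$ of $S$. If $\xi_1,\dots,\xi_k$ are the standard unit rows, then
$$\lambda(f)=\sum_{i,j}\langle f_{ij}(X)\xi_j,\xi_i\rangle\qquad(f\in M_k(A)).\tag{5}$$

**Proof of Theorem A.** Since $S$ and $S^\circ$ have the same solutions, for the first assertion we may assume $S=S^\circ$. Elements of $I_S$ vanish at all solutions.

Let $0\ne a\in A_S$, and choose a definite functional $\lambda$ on $A_S$. Since $\lambda(a^*a)>0$, formula (5) and Theorem 4.1 give a matrix solution $X'$ with $a(X')\ne0$. For real $t$, the tuple $tX'$ is a solution and $a(tX')$ is a nonzero polynomial in $t$. So $a(tX')\ne0$ for some $t$ small enough that $tX'$ is contractive. This proves the first assertion.

For unshrinkable $S$, evaluation at all contractive matrix solutions therefore embeds $A_S$ in a C\*-product of matrix algebras. Conversely, suppose $S$ is as in the conjecture and $w\in S$ is shrinkable. Then its proper factor $w^\circ$ is nonzero in $A_S$ but vanishes in every representation. ∎

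**Proof of Theorem B.** Sums of squares are clearly positive. For the converse we use the separation method of [8].

Let $\Sigma$ be the cone of finite sums $\sum h_j^*h_j$ with $h_j\in A_n^{1\times k}$. Fix a definite functional $\varphi$ on $M_k(A)$, and a basis $(g_a)$ of $A_n^{1\times k}$ that is orthonormal for the associated inner product. Then
$$\Sigma=\Big\{\sum_{a,b}G_{ab}\,g_a^*g_b:\ G\ge0\Big\},$$
and $\varphi$ takes the value $\operatorname{tr}G$ on the displayed element. A convergent sequence in $\Sigma$ thus has bounded matrices $G$. Hence $\Sigma$ is closed.

Suppose $f\notin\Sigma$. There is a Hermitian functional $\lambda$ on $M_k(A_{2n})$ with $\lambda\ge0$ on $\Sigma$ and $\lambda(f)<0$. Adding a small positive multiple of $\varphi$ makes $\lambda$ definite and keeps $\lambda(f)<0$. Extend $\lambda$ by Lemma 4.2. By (5) and Theorem 4.1, there are a matrix solution $X'$ and vectors $\xi_i'$ with
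$$\sum_{i,j}\langle f_{ij}(X')\xi_j',\xi_i'\rangle<0.$$
So $f(X')$ is not positive semidefinite. ∎

## 5. Proof of Theorem C

Let $B=C^*(\mathbb F_\infty)$ be the full C\*-algebra of the free group on countably many generators. We use the following standard results.

- $B$ is RFD (Choi [4]) and has the lifting property (Kirchberg; see [3, Theorem 13.1.3]).
- Every closed ideal $J\subseteq B$ has an approximate unit $0\le e_\iota\le1$ with $\|e_\iota b-be_\iota\|\to0$ for all $b\in B$ (see [1]).
- A pointwise norm limit of liftable ucp maps from a separable unital C\*-algebra to $B/J$ has a ucp lift (Arveson [1]).

The use of these approximate units for homogeneous relations follows Loring and Shulman [11]. For related deductions of the lifting property from Arveson's theorem, see [6].

Replacing $S$ by $S^\circ$ does not change $\mathfrak A=\mathfrak A_S$, so assume that $S$ is unshrinkable. Choose a unital surjection $q:B\to\mathfrak A$ with kernel $J$. Lift the generating tuple $x$ to a contractive tuple $X$ in $B$. Then $w(X)\in J$ for $w\in S$.

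Fix $\varepsilon>0$. Take a splitting from Theorem 2.4 with defect at most $\varepsilon$, and let $\tilde S$ be its set of surviving lifts. Let $\delta$ be given by Proposition 3.2(a). Consider the contractive $D$-tuple
$$Y_d=(1-e_\iota)X_{\theta(d)}(1-e_\iota).$$
We have $q(Y_d)=x_{\theta(d)}$, so $z(Y)\in J$ for $z\in\tilde S$. If $z$ lifts $w\in S$, then along the approximate unit
$$\|z(Y)-(1-e_\iota)^{2|w|}w(X)\|\to0,\qquad\|(1-e_\iota)^{2|w|}w(X)\|\to0.$$
Fix $\iota$ such that $\|z(Y)\|\le\delta$ for all $z\in\tilde S$.

By Proposition 3.2(a) and (b), the solution $Y^\sharp$ of $\tilde S$ satisfies $\|Y^\sharp_d\|\le1+\varepsilon$. Its image under $q$, applied entrywise, is $(x_{\theta(d)}\oplus0)_d$. Thus $(1+\varepsilon)^{-1}\widehat{Y^\sharp}$ is a contractive solution of $S$. It defines a unital \*-homomorphism
$$\pi_\varepsilon:\mathfrak A\to M_N(B)\otimes B(V),\qquad (q\otimes\mathrm{id})\pi_\varepsilon(x_c)=(1+\varepsilon)^{-1}(x_c\oplus0)\otimes\overline T_c.$$

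Let $\Phi_\varepsilon:\mathfrak A\to B$ be the compression of $\pi_\varepsilon$ to the first coordinate of $\mathbb C^N$ and the vector $v$. It is ucp, and
$$q\Phi_\varepsilon(u(x))=(1+\varepsilon)^{-|u|}\langle u(\overline T)v,v\rangle\,u(x)$$
for every word $u$. By (3), contractivity and density,
$$q\Phi_\varepsilon(a)\to a\quad\text{as }\varepsilon\to0,\qquad\text{for all }a\in\mathfrak A.$$

In particular the homomorphisms $\pi_\varepsilon$ separate the points of $\mathfrak A$. Their targets are matrix algebras over $B$, which are RFD. Hence $\mathfrak A$ is RFD.

By Arveson's theorem there is a ucp map $\Phi:\mathfrak A\to B$ with $q\Phi=\mathrm{id}$. Let $\psi$ be a ucp map from $\mathfrak A$ into a quotient. Since $B$ has the lifting property, $\psi q$ has a ucp lift $\Psi$. Then $\Psi\Phi$ lifts $\psi$. ∎

## 6. Proof of Theorem D

The algebra $A=\mathbb C\langle C\rangle/(\mathcal R\cup\mathcal R^*)$ is graded by words over $\Gamma$. Write $A=\bigoplus_sA^{(s)}$. Each component is finite-dimensional, and the empty word gives $\mathbb C1$.

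Let $0\ne a\in A$. Choose $s=s_1\cdots s_n$ of maximal length such that the component $a^{(s)}$ is nonzero. If $n=0$, the zero tuple detects $a$, so assume $n\ge1$.

Put $H_j=A^{(s_{j+1}\cdots s_n)}$ for $0\le j\le n$, with arbitrary inner products. Define $L_{c,j}:H_j\to H_{j-1}$ to be left multiplication by $c$ if $\kappa(c)=s_j$, and zero otherwise. Regard it as an operator on $H=\bigoplus_jH_j$.

Introduce $2n$ distinct letters $y_j,y_j^*$, and give $y_j$ the colour $s_j$. Let $S'$ be the set of words in these letters that contain a factor $y_jy_j^*$ or $y_j^*y_j$ and whose colour word is the pattern of some member of $\mathcal R$. By hypothesis, $S'$ is finite and its words are unshrinkable. The word $y_1\cdots y_n$ is $S'$-free. So Theorem A gives a matrix solution $W$ of $S'$ with $W_{y_1}\cdots W_{y_n}\ne0$.

Define a $C$-tuple of matrices by
$$X_c=\sum_{j=1}^n\big(L_{c,j}\otimes W_{y_j}+(L_{c^*,j})^*\otimes W_{y_j}^*\big).$$
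Let $r\in\mathcal R$. Expanding gives $r(X)=\sum_\omega r_\omega\otimes\omega(W)$ for certain operators $r_\omega$ on $H$. Here $\omega$ runs over walks on $\{0,\dots,n\}$ whose colour word is the pattern of $r$. The step $j-1\to j$ is written $y_j$, and its reverse is written $y_j^*$. Every term vanishes:

- If $\omega$ changes direction, then $\omega\in S'$ and $\omega(W)=0$.
- If $\omega$ is increasing, then $r_\omega$ is left multiplication by $r$ between two components of $A$, which is zero.
- If $\omega$ is decreasing, then $r_\omega$ is the adjoint of left multiplication by $r^*$, which is zero.

So $X$ defines a \*-representation of $A$.

The element $a$ has degree at most $n$, and the only walk of length at most $n$ from $0$ to $n$ is $y_1\cdots y_n$. Thus the $(0,n)$ block of $a(X)$ sends $1\otimes\eta$ to
$$a^{(s)}\otimes W_{y_1}\cdots W_{y_n}\eta.$$
This block is nonzero. The relations are homogeneous, and replacing $X$ by $tX$ multiplies the block by $t^n$. We may therefore take $X$ contractive. ∎

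## 7. Proof of Theorem E

Write $w_k=a(bb^*)^kbc$. It is unshrinkable because its first and last variables each occur only once. The word $abc$ is nonzero in $A^\Lambda$.

We use two forms of Müntz's theorem [2, §4.2]. Let $\Lambda'$ be a set of positive integers.

- If $\sum_{k\in\Lambda'}1/k=\infty$, the functions $t^k$, $k\in\Lambda'$, span a dense subspace of $\{g\in C[0,1]:g(0)=0\}$.
- If the sum is finite and $j\ge0$ is an integer outside $\Lambda'$, then $t^j$ is not in their closed span in $L^2[0,1]$.

*Finite-dimensional representations.* For finite $\Lambda$, apply Theorem A. Let $\Lambda$ be infinite and consider a matrix solution $(a,b,c)$. Put $h=bb^*$. The range of $b$ is orthogonal to $\ker h$. So for all $k\ge0$, each entry of $ah^kbc$ has the form $\sum_i\gamma_i\mu_i^k$, where the $\mu_i$ are the distinct positive eigenvalues of $h$.

If such a sum vanishes for infinitely many $k$, all $\gamma_i$ vanish, since otherwise one term eventually dominates. Hence $abc=0$ in every finite-dimensional representation.

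*Divergent sum.* Suppose $\sum_{k\in\Lambda}1/k=\infty$, and take a bounded solution, scaled so that $\|b\|\le1$. By Müntz's theorem, $a\,g(bb^*)\,bc=0$ for every continuous $g$ with $g(0)=0$. Since $(bb^*)^{1/j}b\to b$, we get $abc=0$. So $A^\Lambda$ does not embed in a C\*-algebra.

*Convergent sum.* Suppose the sum is finite, and let $0\ne f\in A^\Lambda$. Let $u$ be a longest basis word occurring in $f$, with coefficient $\alpha$ and length $n$. By Theorem A there is a matrix tuple $Y$ with $u(Y)\ne0$ and $w_k(Y)=0$ for $k\in\Lambda$, $k\le n$.

Choose $g\in L^2[0,1]$ orthogonal to $t^{2k+1}$ for all $k\in\Lambda$ with $k>n$, but not orthogonal to any of $1,t,\dots,t^n$. This is possible by Müntz's theorem, because a complex vector space is not a finite union of proper subspaces.

Let $Y'_b$ be multiplication by $t$, and let $Y'_a$ and $Y'_c$ be the orthogonal projections onto $\mathbb Cg$ and $\mathbb C1$. Then $w_k(Y')=0$ for $k\in\Lambda$, $k>n$. Also $u(Y')\ne0$, because multiplication by $t$ is injective and $\langle t^j\eta,\eta'\rangle\ne0$ for $j\le n$ and $\eta,\eta'\in\{1,g\}$.

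The letterwise tensor product $X=Q^u\otimes Y\otimes Y'$ satisfies all the relations. By (1), the $(0,n)$ block of $f(X)$ is $\alpha\,u(Y)\otimes u(Y')\ne0$. Scaling $X$ to be contractive keeps this block nonzero. The direct sum of these representations over all $f\ne0$ is bounded and faithful. ∎

## 8. A question on tensor products

Popovych [15] calls a complex \*-algebra *completely positive* if $\sum x_j^*x_j=0$ forces all $x_j=0$. He asks whether this property passes to tensor products $A\otimes A'$. It does, by a short argument independent of the rest of the paper.

Let $a_1,\dots,a_m\in A$ be linearly independent. The set
$$\Big\{\sum_{i,j}G_{ij}a_i^*a_j:\ G\ge0,\ \operatorname{tr}G=1\Big\}$$
is a compact convex subset of a finite-dimensional space of Hermitian elements, and it does not contain $0$. So some Hermitian functional $\varphi$ on $A$ is strictly positive on it. Equivalently, the matrix $(\varphi(a_i^*a_j))$ is positive definite. Choose $\varphi'$ in the same way for linearly independent $a'_1,\dots,a'_l\in A'$.

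A tensor product of positive definite matrices is positive definite. Thus $(\varphi\otimes\varphi')(x^*x)>0$ for every nonzero $x$ in the span of the $a_i\otimes a'_j$. Any finite subset of $A\otimes A'$ lies in such a span, so $A\otimes A'$ is completely positive.
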